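\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{claim}{Claim}
\newcommand{\df}{\operatorname{def}}

\begin{document}
\title{Maximally Edge-Connected Realizations and a Proof of Brualdi's $1$-factor Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F$ and $Z_0$ be edge-disjoint spanning subgraphs of a simple graph $G_0$, and put $r=\delta(Z_0)$ and $k=\delta(G_0-E(F))\geq 2$. Shook proved that if $\Delta(F)<r$, then the edges of $Z_0$ can be rearranged, without changing any degree, so that the graph outside $F$ becomes $k$-edge-connected. We show that $\Delta(F)\leq (1-1/r)k-25\sqrt{k}\ln k$ suffices. The main term is best possible for every $r$, and the error term cannot be replaced by $o(\sqrt{k})$. Shook applied his work to a conjecture, posed by Brualdi in 1978, that strengthens Kundu's $k$-factor theorem. We prove that conjecture in full: a degree sequence $(d_1,\ldots,d_n)$ with $n$ even has a realization with $k$ edge-disjoint $1$-factors if and only if $(d_1-k,\ldots,d_n-k)$ is graphic. When every $d_i$ is at least two, the realization can be chosen maximally edge-connected.
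\end{abstract}

\section{Introduction}
Graphs are finite and simple unless stated otherwise. The minimum degree, maximum degree and edge-connectivity of $G$ are written $\delta(G)$, $\Delta(G)$ and $\lambda(G)$, and $G$ is \emph{maximally edge-connected} when $\lambda(G)=\delta(G)$.

A \emph{realization} of $\pi=(d_1,\ldots,d_n)$ is a graph on $\{v_1,\ldots,v_n\}$ in which $v_i$ has degree $d_i$. A sequence with a realization is \emph{graphic}, or a \emph{degree sequence}. For a subgraph $K$ of $G$, the set $\mathcal{R}(G,K)$ consists of the graphs on $V(G)$ that contain $K$ and give each vertex the degree it has in $G$.

Edmonds determined which sequences have a maximally edge-connected realization.

\begin{theorem}[\cite{Edmonds}]
A degree sequence of length $n$ with positive terms has a maximally edge-connected realization if and only if its sum is at least $2(n-1)$.
\end{theorem}

Shook showed that such a realization can be reached by moving only the edges of a prescribed subgraph $Z_0$, even when the edges of another subgraph $F$ must stay in place and do not count towards the connectivity.

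\begin{theorem}[\cite{Shook1}]\label{thm:shook}
Let $F$ and $Z_0$ be edge-disjoint spanning subgraphs of $G_0$ with $\Delta(F)<\delta(Z_0)$. If $\delta(G_0)=1$, assume also that $|E(Z_0)|\geq |V(G_0)|-1$. Then $G-E(F)$ is maximally edge-connected for some $G\in\mathcal{R}(G_0,G_0-E(Z_0))$.
\end{theorem}

When $Z_0=G_0-E(F)$, Shook also allows $\Delta(F)=\delta(Z_0)$, with a loss of one in the connectivity if $\delta(Z_0)$ is odd. We know of no result that permits a larger $\Delta(F)$. Our first theorem shows that, once $\delta(Z_0)\geq2$, the permissible $\Delta(F)$ grows linearly with the connectivity being sought.

\begin{theorem}\label{thm:main}
Let $F$ and $Z_0$ be edge-disjoint spanning subgraphs of $G_0$, and let $r=\delta(Z_0)\geq 2$ and $k=\delta(G_0-E(F))$. If
\[\Delta(F)\leq \Big(1-\frac1r\Big)k-25\sqrt{k}\ln k,\]
then $G-E(F)$ is maximally edge-connected for some $G\in\mathcal{R}(G_0,G_0-E(Z_0))$.
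\end{theorem}

For example, if $Z_0$ is a $2$-factor, then Theorem~\ref{thm:shook} requires $F$ to be a matching, while Theorem~\ref{thm:main} allows $\Delta(F)=(1/2-o(1))k$. There is little room for further improvement.

\begin{theorem}\label{thm:sharp}
For all $1\leq r\leq k$ there are $G_0$, $F$ and $Z_0$ with $\delta(Z_0)=r$, $\delta(G_0-E(F))=k$ and $\Delta(F)\leq(1-1/r)k+2$ for which the conclusion of Theorem~\ref{thm:main} fails. If $r\leq\sqrt{k}$, they can be chosen with $\Delta(F)\leq(1-1/r)k+2-(r-1)/4$.
\end{theorem}

So the threshold for $\Delta(F)$ is $(1-1/r)k+O(\sqrt{k}\ln k)$, uniformly in $r$, and the case $r=\lfloor\sqrt{k}\rfloor$ shows that an error of order $\sqrt{k}$ does occur. We do not know whether the logarithm is needed. Theorem~\ref{thm:main} goes beyond Theorem~\ref{thm:shook} whenever $k$ is large and $2\leq r\leq k-26\sqrt{k}\ln k$. It does not replace Theorem~\ref{thm:shook} for small $k$, for $r=1$, or for $r$ very close to $k$.

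\subsection{Kundu's $k$-factor Theorem}
A \emph{$k$-factor} is a spanning $k$-regular subgraph. For $\pi=(d_1,\ldots,d_n)$, put $\mathcal{D}_k(\pi)=(d_1-k,\ldots,d_n-k)$. We need the regular case of Kundu's theorem.

\begin{theorem}[\cite{Kundu}]\label{thm:kundu}
If $\pi$ and $\mathcal{D}_k(\pi)$ are graphic, then some realization of $\pi$ has a $k$-factor.
\end{theorem}

The work in \cite{Shook1} was motivated by the question of whether this $k$-factor can be chosen to split into $1$-factors. Brualdi conjectured that it can, as did Busch, Ferrara, Hartke, Jacobson, Kaul and West independently.

\begin{conjecture}[\cite{Brualdi,Busch}]\label{conj}
A degree sequence $\pi$ of even length has a realization with $k$ edge-disjoint $1$-factors if and only if $\mathcal{D}_k(\pi)$ is graphic.
\end{conjecture}

Necessity is clear. Sufficiency was proved for $k\leq3$ in \cite{Busch} and for $k\leq5$ by Seacrest \cite{Seacrest}. Shook \cite{Shook1} used edge-connectivity to find many $1$-factors when $k$ is large compared with the degrees. In \cite{Shook2} he obtained, for every $k$, a $k$-factor containing $\min\{k,\lceil(k+5)/3\rceil\}$ edge-disjoint $1$-factors, and a realization with at least $(2k+1)/3$ of them. Both \cite{Busch} and \cite{Shook2} also verify the conjecture under further conditions on the degrees. For large $n$, the case $k\geq2\lceil n/4\rceil-1$ follows from the $1$-factorization theorem of Csaba, K\"uhn, Lo, Osthus and Treglown \cite{Csaba}. Chen, Folz and Shan \cite{CFS} recently extended that theorem to degree about $n/5$, for large regular graphs with no overfull subgraph. We settle the conjecture for all $n$ and $k$.

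\begin{theorem}\label{thm:brualdi}
Let $n$ be even, let $k\geq1$, and suppose that $\pi=(d_1,\ldots,d_n)$ and $\mathcal{D}_k(\pi)$ are graphic. Then some realization of $\pi$ has $k$ edge-disjoint $1$-factors. If every $d_i\geq2$, this realization can be chosen maximally edge-connected.
\end{theorem}

Shook \cite{Shook2} observed that the second assertion follows from the first: apply Theorem~\ref{thm:shook} with $F$ edgeless and $Z_0$ one of the $1$-factors. Our proof of the first assertion quotes only Theorem~\ref{thm:kundu}. It does not use edge-connectivity, which by itself cannot force a $1$-factorization \cite{Mattiolo}. We make the degrees as uneven as possible, until some vertex has its neighborhood in the factor contained in the neighborhoods of enough other vertices. That vertex can then be deleted, and restored after the rest of the factor has been edge-colored.

\section{Proofs}
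For $X\subseteq V$, put $\overline{X}=V-X$. We write $e_G(X,Y)$ for the number of edges of $G$ with one end in $X$ and the other in $Y$. We begin with the tools for Theorem~\ref{thm:brualdi}, and fix $k\geq1$.

A \emph{pattern} on $V$ is a coloring of the edges of the complete graph on $V$ with red, green and blue. The red, green and blue degrees of $v$ are $\rho(v)$, $\gamma(v)$ and $\beta(v)$. Two patterns are \emph{equivalent} if these degrees agree at every vertex. A \emph{labeling} gives each green edge a label from $\{1,\ldots,k\}$ so that adjacent edges have different labels. A pattern is \emph{good} if it is equivalent to one with a labeling. The \emph{deficiency} of $v$ is $\df(v)=k-\gamma(v)$, and $\df(S)=\sum_{v\in S}\df(v)$. We abbreviate the colors by $R,G,B$, and write $v\colon a\to b$ when the degree of $v$ falls by one in color $a$ and rises by one in color $b$.

Given distinct vertices $u$ and $v$, to \emph{swap at} a third vertex $y$ is to interchange the colors, and any labels, of $uy$ and $vy$. This changes no degree and no set of labels at a vertex other than $u$ and $v$. Sequences of such swaps are the multi-switches of Seacrest \cite{Seacrest}, developed further in \cite{Shook2}.

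One such sequence will be used repeatedly. Suppose the label $c_0$ is present at $u$ and absent at $v$, and let $uy_1$ have label $c_0$. As long as $vy_i$ has a label $c_i$ that is present at $u$, let $uy_{i+1}$ be the edge with label $c_i$. No label repeats at $u$ or at $v$, and $c_0$ is absent at $v$, so the $y_i$ are distinct and different from $v$. The sequence therefore stops, at some $y_m$. Swapping at $y_1,\ldots,y_m$ removes $c_0$ from $u$, creates no repeated label, and touches no red or blue edge at $u$. We call this \emph{passing $c_0$ from $u$ to $v$}. If $vy_m$ was red or blue, say of color $a$, the effect on degrees is $u\colon G\to a$ and $v\colon a\to G$.

The first lemma says that making two vertices more alike preserves goodness.

\begin{lemma}\label{lem:transfer}
Suppose that in a pattern $P$ the vertex $u$ has more edges of color $a$, and fewer of color $b$, than the vertex $v$. Then there is a pattern $P'$ whose degrees arise from those of $P$ by $u\colon a\to b$ and $v\colon b\to a$. If $P$ is good, so is $P'$.
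\end{lemma}
\begin{proof}
Suppose first that $P$ is good. We may assume it is labeled. The \emph{type} of a green edge is its label, and the type of any other edge is its color. Form a directed multigraph on the types, with an arc from the type of $uy$ to the type of $vy$ for each $y\notin\{u,v\}$. The \emph{surplus} of a type is its out-degree minus its in-degree. This equals the number of edges of that type at $u$ minus the number at $v$. Partition the arcs into directed cycles and paths so that a type with surplus $m>0$ starts $m$ paths, a type with surplus $-m<0$ ends $m$ paths, and there are no other paths.

Swapping at the vertices $y$ that give the arcs of one path costs $u$ an edge of the initial type and gives it one of the final type. The effect at $v$ is the opposite. A label has surplus $1$ if it is present at $u$ and absent at $v$, surplus $-1$ in the reverse case, and surplus $0$ otherwise. Hence we may swap along any set of the paths and still have a labeling.

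By hypothesis, some path starts in color $a$ and ends in another color, and some path ends in color $b$ and starts in another color. There are only three colors. So either one path leads from $a$ to $b$, or one leads from $a$ to the third color and another from the third color to $b$. Swapping along these one or two paths gives $P'$ with a labeling. For an arbitrary $P$, the same argument with the three colors as types produces $P'$.
\end{proof}

The second lemma restores a deleted vertex. It combines passing with a Kempe change and a count of absent labels in the manner of Vizing \cite{Vizing}.

\begin{lemma}\label{lem:extend}
Let $P$ be a pattern on $V$ with all green degrees at most $k$, let $x\in S\subseteq V$, and let $N$ be the set of green neighbors of $x$. Suppose that $S\cap N=\emptyset$ and every edge between $S$ and $N$ is green. Suppose also that either $\df(S)\geq k$, or $|V|$ is even and $\df(S)\geq\df(\overline{S})$. If $P-x$ has a labeling, then so does $P$.
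\end{lemma}
\begin{proof}
Take a partial labeling that covers all green edges not at $x$, and as many at $x$ as possible. Suppose $j\geq1$ green edges are unlabeled, one of them $xy$. Count the pairs consisting of a vertex and a label absent at it. There are at least $\df(S)+j+1$ pairs with the vertex in $S\cup\{y\}$, and at most $\df(\overline{S})+j-1$ others.

Some label is absent at two vertices of $S\cup\{y\}$. This is immediate if $\df(S)\geq k$. In the other case every label is absent at an even number of vertices. If none were absent twice in $S\cup\{y\}$, the first count would be at most the second, contrary to $\df(S)\geq\df(\overline{S})$.

We may assume that some label $c$ is absent both at $y$ and at a vertex $x'\in S$. Indeed, suppose $c$ is absent at two vertices of $S$ but present at $y$, and let $c'$ be absent at $y$. Interchange $c$ and $c'$ on the maximal path from $y$ whose edges have these labels. Now $c$ is absent at $y$. The path meets at most one of the two vertices, since they can only be ends of it, so $c$ is still absent at the other.

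If $c$ is present at $x$, pass it from $x$ to $x'$. All edges from $x'$ to $N$ are green and labeled, so this changes neither the pattern nor the set of labeled edges. Now $c$ is absent at both $x$ and $y$, and we can label $xy$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:brualdi}}
Deleting a vertex destroys regularity, so we prove a more general statement. Call a vertex \emph{deficient} if its deficiency is positive. Let $L$ be the set of deficient vertices with no red edge, and $U$ the set of deficient vertices with no blue edge. A pattern on $n$ vertices is \emph{admissible} if all green degrees are at most $k$, every deficient vertex lies in $L\cup U$, and
\[|\df(L)-\df(U)|=\begin{cases}0&\text{if $n$ is even,}\\ k&\text{if $n$ is odd.}\end{cases}\]

We show that \emph{every admissible pattern is good}. This implies the theorem. Take the realization given by Theorem~\ref{thm:kundu}, and color its $k$-factor green, its other edges red, and its non-edges blue. No vertex is deficient, so the pattern is admissible. In an equivalent labeled pattern the red and green edges realize $\pi$, and the edges of each label form a $1$-factor.

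\begin{proof}
Suppose some admissible pattern is not good. Choose one, $P$, so that
\begin{enumerate}[label=(C\arabic*)]
\item the number $n$ of vertices is as small as possible,
\item subject to (C1), $\df(V)$ is as large as possible, and
\item subject to (C1) and (C2), $\sum_v\big(\rho(v)^2+\gamma(v)^2+\beta(v)^2\big)$ is as large as possible.
\end{enumerate}
Since $K_n$ has a proper edge-coloring with $n$ colors, $n\geq k+1$. In a pattern with at least $k+1$ vertices, a vertex with neither red nor blue edges is not deficient, so $L\cap U=\emptyset$.

Everything so far is symmetric in red and blue, and we assume $\df(L)\geq\df(U)$. Let $x$ be a vertex of largest blue degree. Vertices in $L$ have blue degree at least $n-k\geq1$, and all others have blue degree at most $n-k-1$. Thus either $x\in L$, or $L=\emptyset$ and no vertex is deficient.

\begin{claim}\label{cl:blue}
Some green neighbor of $x$ has a blue edge.
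\end{claim}
\begin{proof}
Suppose that no vertex of the set $N$ of green neighbors of $x$ has a blue edge. Then $N$ is disjoint from $S=L\cup\{x\}$. The deficient vertices of $P-x$ are those of $L-\{x\}$, which have no red edge, and those of $U\cup N$, which have no blue edge. The total deficiencies of these two sets in $P-x$ are $\df(L)-\df(x)$ and $\df(U)+\gamma(x)$. Their difference has dropped by exactly $k$, from $0$ to $-k$ or from $k$ to $0$. So $P-x$ is admissible or has at most $k$ vertices, and in either case it is good.

Replace $P-x$ by an equivalent labeled pattern, keeping the colors of the edges at $x$. An edge between $L-\{x\}$ and $N$ can be neither red nor blue, so all edges between $S$ and $N$ are green. If $n$ is odd, then $\df(S)\geq k$, and if $n$ is even, then $\df(S)=\df(\overline{S})$. By Lemma~\ref{lem:extend}, $P$ is good, a contradiction.
\end{proof}

Choose $y$ and $z$ with $xy$ green and $yz$ blue, and let $P_1$ arise by interchanging the colors of these two edges. The effect on degrees is
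\[x\colon G\to B,\qquad z\colon B\to G.\]
Note that $z\notin U$. The pattern $P_1$ need not be admissible.

\begin{claim}\label{cl:single}
$L\subseteq\{x\}$.
\end{claim}
\begin{proof}
Otherwise choose $w\in L-\{x\}$, taking $w=z$ if $z\in L$. If $w=z$, put $P_2=P_1$. If not, then in $P_1$ the vertex $z$ has $k+1$ green edges, so it has more green and fewer blue edges than $w$. Let $P_2$ arise from $P_1$ by Lemma~\ref{lem:transfer}, with $z\colon G\to B$ and $w\colon B\to G$.

In both cases the degrees of $P_2$ arise from those of $P$ by $x\colon G\to B$ and $w\colon B\to G$. Hence $P_2$ is admissible, with the same total deficiency as $P$. In $P$ we have $\beta(x)\geq\beta(w)$ and $\gamma(x)\leq\gamma(w)$, so the sum in (C3) has increased and $P_2$ is good. In $P_2$ both inequalities are strict. Lemma~\ref{lem:transfer} therefore reverses the change and shows that $P$ is good, a contradiction.
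\end{proof}

The two claims give $\df(L)=\df(x)<k$. So $n$ is even and $\df(U)=\df(L)$, and the arguments above also apply with red and blue interchanged. Let $q$ be a vertex of largest red degree. Then $U\subseteq\{q\}$, and some green neighbor of $q$ has a red edge. Also $\gamma(z)=k$ in $P$.

We will use the following step twice.
\begin{itemize}
\item[($*$)] Let $z'$ have green degree $k$ in $P$, and suppose a pattern differs from $P$ by $z\colon B\to G$, by $z'\colon G\to R$, and by changes at other vertices. Then the changes at $z$ and $z'$ can be replaced by a single change $v\colon B\to R$, for some $v\in\{z,z'\}$.
\end{itemize}
This is clear if $z=z'$. Otherwise $z$ now has more green edges than $z'$, and hence fewer red edges or fewer blue edges. Lemma~\ref{lem:transfer} gives ($*$) with $v=z$ in the first case and $v=z'$ in the second.

\begin{claim}\label{cl:zero}
$\rho(x)=0$ and $\beta(q)=0$.
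\end{claim}
\begin{proof}
By symmetry it is enough to treat $x$. Suppose $xp$ is red. Then $x\notin L$, so no vertex of $P$ is deficient. In $P_1$, choose a green edge $pz'$ and interchange the colors of $px$ and $pz'$. This makes the further changes $x\colon R\to G$ and $z'\colon G\to R$. By ($*$), there is a pattern $P_2$ that differs from $P$ by $x\colon R\to B$ and $v\colon B\to R$, where $v\neq x$. It has no deficient vertex, so it is admissible. In $P$ we have $\beta(x)\geq\beta(v)$ and hence $\rho(x)\leq\rho(v)$. As before, $P_2$ is good by (C3), and then $P$ is good by Lemma~\ref{lem:transfer}, a contradiction.
\end{proof}

Let $z'$ be a green neighbor of $q$ in $P$ that has a red edge. By Claim~\ref{cl:zero}, we have $z'\neq x$ and $q\notin\{y,z\}$. Also $q\neq x$, because $\rho(q)\geq\rho(z')>0$. Thus $qz'$ is still green in $P_1$. Recolor it red and apply ($*$). We obtain a pattern $P_2$ that differs from $P$ by
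\begin{equation}\label{eq:last}
x\colon G\to B,\qquad q\colon G\to R,\qquad v\colon B\to R,
\end{equation}
where $v\notin\{x,q\}$. Its only deficient vertices are $x$, with no red edge, and $q$, with no blue edge. Their deficiencies are equal and larger than in $P$. So $P_2$ is admissible, and it is good by (C2). It remains to undo (\ref{eq:last}).

Take a labeled pattern equivalent to $P_2$ and a label $c$ absent at $x$. As $n$ is even, $c$ is absent at a second vertex, which must be $q$. By (\ref{eq:last}) there is a red edge $vp$, and $p\neq x$. We make three moves.

First, if $p\neq q$, pass $c$ from $p$ to $q$. Every label is present at $p$ and $q$ has no blue edge, so the effect is $p\colon G\to R$ and $q\colon R\to G$. Whether or not $p=q$, the label $c$ is now absent at $p$.

Second, pass $c$ from $v$ to $x$. Every label is present at $v$ and $x$ has no red edge, so the effect is $v\colon G\to B$ and $x\colon B\to G$.

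The edge $vp$ is still red, and $c$ is absent at both of its ends. The third move makes it green with label $c$. The net effect of the three moves is $x\colon B\to G$, $q\colon R\to G$ and $v\colon R\to B$. We have a labeled pattern equivalent to $P$, and this contradiction proves Theorem~\ref{thm:brualdi}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Like Edmonds \cite{Edmonds} and Shook \cite{Shook1}, we reduce the number of small cuts by exchanging edges with non-edges. Since $F$ may now block every exchange of two edges, we exchange along a longer alternating cycle. Random sampling keeps this cycle short enough that no new minimum cut appears.

\begin{proof}
The hypothesis forces $k>10^4$. Put $\ell=\lfloor\sqrt{k}\rfloor$ and $t=12\sqrt{k}\ln k$, so that $t>100\ell$. After replacing $r$ by $\min\{r,\ell\}$, we have
\begin{equation}\label{eq:f}
2\leq r\leq\ell,\qquad \delta(Z_0)\geq r,\qquad \Delta(F)\leq k-k/r-2t.
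\end{equation}
Choose $G\in\mathcal{R}(G_0,G_0-E(Z_0))$, and put $H=G-E(F)$, so that
\begin{enumerate}[label=(C\arabic*)]
\item $\lambda=\lambda(H)$ is as large as possible, and
\item subject to (C1), $H$ has as few minimum cuts as possible.
\end{enumerate}
Suppose $\lambda<k$. Let $Z=G-E(G_0-E(Z_0))$ be the graph of movable edges, so $Z\subseteq H$ and $\delta(Z)\geq r$. Write $V=V(G)$ and $d(X)=e_H(X,\overline{X})$. Since $\delta(H)=k$,
\begin{equation}\label{eq:size}
d(X)\geq|X|(k+1-|X|)\geq2k-2\qquad\text{whenever }2\leq|X|\leq k-1.
\end{equation}

Call $S\subseteq V$ \emph{thin} if $|S|\geq2$ and $d(S)\leq k+2\ell$. By (\ref{eq:size}), a thin set has at least $k$ vertices. Fix a minimum cut. Both of its sides are thin, and we choose thin sets $A$ and $B$ on opposite sides by the first of the following rules that applies.
\begin{enumerate}[label=(\alph*)]
\item If a side has fewer than $2k$ vertices, let $A$ be that side and $B=\overline{A}$.
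\item If a side contains a thin set with fewer than $2k$ vertices, let $A$ be that set and $B$ the other side.
\item Let $A$ and $B$ be inclusion-minimal thin sets, one in each side.
\end{enumerate}
Note that $|B|\geq2k$ under rules (b) and (c).

Let $S\in\{A,B\}$. A vertex $v\in S$ is \emph{loose} if $e_H(v,S)\leq k/2+2\ell$. Then $e_H(v,\overline{S})\geq k/2-2\ell$, so $S$ has at most two loose vertices. The other vertices of $S$ are \emph{firm}.

\begin{claim}\label{cl:safe}
If $X\subseteq V$ separates two firm vertices of $A$ and also two firm vertices of $B$, then $d(X)>\lambda+\ell$.
\end{claim}
\begin{proof}
For $S\in\{A,B\}$, put $e_S=e_H(S\cap X,S-X)$. If one of these two parts is a single vertex, that vertex is firm and $e_S>k/2+2\ell$.

Under rule (c), if both parts have at least two vertices, then neither is thin, and $2e_S=d(S\cap X)+d(S-X)-d(S)>k+2\ell$. So under this rule $d(X)\geq e_A+e_B>k+2\ell$.

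Under rules (a) and (b) we have $|A|<2k$. If both parts of $A$ have at least two vertices, then (\ref{eq:size}) applies to the smaller one and gives $e_A\geq2k-2-d(A)$. So in all cases $e_A>k/2+2\ell\geq d(A)/2+\ell$. As $X$ splits $B$, both $X-A$ and $X\cup A$ are nonempty proper subsets of $V$. Therefore
\[2\lambda\leq d(X-A)+d(X\cup A)\leq2\big(d(X)-e_A\big)+d(A)<2d(X)-2\ell.\qedhere\]
\end{proof}

For each $S\in\{A,B\}$ we now define a set $S^+$ of firm vertices, each with a firm $Z$-neighbor in $S$.

Suppose $|S|\geq2k$. Deleting the loose vertices from $S$ increases $d(S)$ by at most $8\ell$. So at least $2k-2-(k+10\ell)\geq k-11\ell$ firm vertices have all their $H$-neighbors among the firm vertices of $S$. Let $S^+$ consist of $k-11\ell$ of these.

Suppose $|S|<2k$. Let $S^0$ consist of the loose vertices of $S$ and the vertices $v\in S$ with $e_H(v,\overline{S})\geq k/r+7\ell$. Let $S^+$ consist of the vertices of $S-S^0$ with a $Z$-neighbor in $S-S^0$, and put $S^-=S-S^0-S^+$. Any $r$ vertices of $S^0$, not all loose, would send at least $k+3\ell$ edges of $H$ to $\overline{S}$. Hence
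\begin{equation}\label{eq:S0}
|S^0|<r,\quad\text{or else $r=2$ and $S^0$ consists of two loose vertices.}
\end{equation}

Write $\{S,S'\}=\{A,B\}$. A vertex of $S'$ is \emph{blocked} if, in $G$, it has fewer than $t$ non-neighbors in $S^+$.

\begin{claim}\label{cl:blocked}
Suppose $S'$ has a blocked vertex. Then $|S|<2k$, and fewer than $r-|S^0|$ vertices of $S'$ are blocked. If $S'=\overline{S}$, then fewer than $r-|S^0|$ vertices of $S'$ are blocked or loose.
\end{claim}
\begin{proof}
Let $u\in S'$ be blocked. If $|S|\geq2k$, then $u$ has no $H$-neighbor in $S^+$, so it has at least $k-11\ell-\Delta(F)\geq t$ non-neighbors there. Hence $|S|<2k$. Put $q=|S^-|$. Since $|S|\geq k$ and $|S^0|\leq\ell$, it follows from (\ref{eq:f}) that every blocked $w\in S'$ satisfies
\begin{equation}\label{eq:blocked}
e_H(w,S^+)\geq|S^+|-t-\Delta(F)\geq k/r-q+t-\ell.
\end{equation}

Suppose the second alternative in (\ref{eq:S0}) holds. Then at most $6\ell$ edges of $H$ join $S-S^0$ to $\overline{S}$. Each vertex of $S^-$ is an end of one of these edges or is adjacent to both loose vertices, so $q\leq k/2+8\ell$. Now (\ref{eq:blocked}) gives $e_H(u,S^+)\geq t-9\ell>6\ell$, a contradiction. Thus $j=r-|S^0|\geq1$.

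If the claim fails, there are $j$ vertices of $S'$, including $u$, each of which is blocked or, when $S'=\overline{S}$, loose. When $S'=\overline{S}$, each of the at most two loose vertices $w\in S'$ satisfies $e_H(w,S^+)\geq k/r-q-3\ell$. Together with (\ref{eq:blocked}), this gives
\[e_H(S^+,\overline{S})\geq j(k/r-q)+t-7\ell.\]
Each vertex of $S^-$ has at least $j$ $Z$-neighbors in $\overline{S}$, so $e_H(S^-,\overline{S})\geq jq$. Finally, $e_H(S^0,\overline{S})\geq(r-j)k/r-4\ell$. Adding the three bounds gives $d(S)\geq k+t-11\ell$, although $S$ is thin.
\end{proof}

\begin{claim}\label{cl:system}
There is a nonempty set $T\subseteq A\cup B$ with $|T|\leq4k$ in which each $v$ can be assigned a $Z$-neighbor $v'$ and at least $t$ \emph{successors} in $T$, so that
\begin{enumerate}[label=(\roman*)]
\item $v$ and $v'$ are firm vertices of $A\cup B$;
\item for each successor $w$ of $v$, the pair $v'w$ is a non-edge of $G$ between $A$ and $B$;
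\item for each successor $w$ of $v$, at least one of $vv'$ and $ww'$ lies inside $A$ or inside $B$.
\end{enumerate}
\end{claim}
\begin{proof}
We always include $A^+\cup B^+$ in $T$, and for $v\in S^+$ we choose $v'\in S$. Whenever $v'$ is not blocked, the successors of $v$ are the non-neighbors of $v'$ in $B^+$ if $v'\in A$, and in $A^+$ if $v'\in B$.

Suppose $|B|\geq2k$, and take $T=A^+\cup B^+$. By Claim~\ref{cl:blocked}, no vertex of $A$ and fewer than $r$ vertices of $B$ are blocked. Each vertex of $A^+$ has a firm $Z$-neighbor in $A$, and each vertex of $B^+$ has at least $r$ firm $Z$-neighbors in $B$. So every $v'$ can be chosen firm and not blocked.

Suppose $|B|<2k$, so that $|A|<2k$ and $B=\overline{A}$. For each $S\in\{A,B\}$, include $S^-$ in $T$ exactly when $\overline{S}$ has a blocked vertex. Then $T\neq\emptyset$, since either $|A^+|\geq t$ or $T\supseteq A-A^0$. A vertex $v\in S^-\cap T$ has at least $r-|S^0|$ $Z$-neighbors in $\overline{S}$. By Claim~\ref{cl:blocked}, we can choose $v'$ among them to be firm and not blocked. The successors of $v$ then lie in $S^+$, which gives (iii).

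For $v\in S^+$, choose $v'\in S-S^0$. If $v'$ is blocked, then $S'-(S')^0\subseteq T$, and we take as successors the non-neighbors of $v'$ in this set. There are at least $k-\ell-\Delta(F)-(k/r+7\ell)\geq t$ of them.
\end{proof}

Form $W\subseteq T$ by selecting each vertex independently with probability $p=\ell/(8k)$. By Markov's inequality, $|W|>\ell$ with probability at most $1/2$. The probability that $v,v'\in W$ for some $v$ is at most $4kp^2\leq1/16$. The probability that some $v\in T$ has no successor in $W$ is at most $4ke^{-pt}\leq4k^{-0.4}<1/4$. Fix an outcome in which none of these events occurs.

Following successors inside $W$, we find distinct vertices $v_1,\ldots,v_m\in W$, with $m\leq\ell$, such that $v_{i+1}$ is a successor of $v_i$ for all $i$ modulo $m$. Delete the edges $v_iv_i'$ and add the edges $v_i'v_{i+1}$. No $v_i'$ lies in $W$, so the deleted edges are distinct, and so are the added ones. All degrees are preserved, and the new graph lies in $\mathcal{R}(G_0,G_0-E(Z_0))$.

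The minimum cut we fixed gains $m$ edges by (ii) and loses fewer than $m$ by (iii). Now consider any cut $(X,\overline{X})$, and let $Y$ be the set of all the $v_i$ and $v_i'$. Suppose $Y\cap A$ lies on one side, say in $\overline{X}$. Each vertex of $Y\cap X$ gains as many edges as it loses, and every edge it gains ends in $Y\cap A$. So $d(X)$ does not decrease. The same holds if $Y\cap B$ lies on one side. In the remaining case, (i) and Claim~\ref{cl:safe} show that the cut still has more than $\lambda$ edges. Thus either the edge-connectivity has increased or there are fewer minimum cuts, contrary to (C1) and (C2).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}
\begin{proof}
Put $a=\lfloor r/2\rfloor$ if $r\leq\sqrt{k}$, and $a=0$ otherwise. Let $s$ be the largest integer with $rs-a(r-a)<k$. Then $s\geq0$, and $s\geq r$ if $a\geq1$. Also $r+s\leq k$. This is clear for $s=0$, and for $s\geq1$ it follows from $(r-1)(s-1)\geq a(r-a)$.

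Take disjoint sets $A=A_1\cup A_2\cup A_3$ and $B=B_1\cup B_2\cup B_3$. The parts of $A$ have sizes $a$, $s-a$ and $k+1-s$, and those of $B$ have sizes $r-a$, $a$ and $k+1-r$. Define three graphs on $A\cup B$.
\begin{itemize}
\item $G_0$ has all edges except those between $A_2$ and $B_2\cup B_3$ and those between $A_3$ and $B_3$.
\item $F$ has all edges between $A_3$ and $B_1\cup B_2$, together with $k+1-s$ edges from each vertex of $A_1$ to $B_3$.
\item $Z_0$ has all edges inside $A_1\cup A_3$, all edges between $A_2$ and $A_1\cup B_1$, and all edges inside $B$ that meet $B_1\cup B_2$.
\end{itemize}
Then $\delta(Z_0)=r$ and $\delta(G_0-E(F))=k$. By the maximality of $s$,
\[\Delta(F)=k+1-s\leq\Big(1-\frac1r\Big)k+2-\frac{a(r-a)}{r},\]
and $a(r-a)/r\geq(r-1)/4$ when $a=\lfloor r/2\rfloor$.

Let $G\in\mathcal{R}(G_0,G_0-E(Z_0))$. The degrees force each vertex of $A_1\cup B_1$ to be adjacent to all other vertices. This uses all $r$ movable edges at each vertex of $A_2$, so $G$ has no edge between $A_2$ and $B_2$. The degrees then force each vertex of $B_2$ to be adjacent to all other vertices outside $A_2$. The $r$ movable edges at a vertex of $B_3$ therefore go to $B_1\cup B_2$. So every vertex of $B$ has the same neighbors in $G$ as in $G_0$, and
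\[e_{G-E(F)}(A,B)=as+(s-a)(r-a)=rs-a(r-a)<k.\qedhere\]
\end{proof}

\end{document}
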